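\documentclass[leqno,12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[theorem]{Remark}
\newcommand{\qb}[2]{[\![#1,#2]\!]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\al}{\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ad}{\operatorname{ad}}

\title{A direct proof of the Drinfeld second realization\\
for quantum $D^{(1)}(2,1;x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heckenberger, Spill, Torrielli and Yamane that the Chevalley--Serre and Drinfeld presentations of quantum $D^{(1)}(2,1;x)$ define isomorphic algebras. The isomorphism is obtained from elementary identities for $q$-super-brackets, without braid relations, coproducts or computer algebra. Its description in terms of the Weyl groupoid is deduced afterwards.
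\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Heckenberger, Spill, Torrielli and Yamane \cite[Theorem~6.6]{HSTY}, for all four Dynkin diagrams and all parameters allowed there. The two presentations are recalled in Definitions~\ref{de:U} and~\ref{de:D}. Theorem~\ref{th:main} gives explicit mutually inverse homomorphisms between them, and Theorem~\ref{th:comp} shows that one of these is the map of \cite{HSTY}. No result of that paper is assumed.

The loop presentation of quantum affine algebras is due to Drinfeld \cite{Dr}. Beck \cite{Be} derived its relations from the braid group action, and Yamane \cite{Ya} treated superalgebras of type $A$. The proof in \cite{HSTY} follows Beck. It constructs Lusztig type isomorphisms with the help of computer algebra, proves their braid relations, finds commuting translations in a braid groupoid, and then runs a double induction on the imaginary root vectors. Later papers such as \cite{LZ,HLL} quote this proof, and we know of no other.

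Our argument has three parts.
\begin{itemize}
\item The generators of loop degree one are brackets of $E_0$ with the other Chevalley generators. The relations needed between them come from one commutation rule for raising and lowering operators and two short lemmas (Section~\ref{se:one}).
\item The other generators are produced by six commuting derivations. The induction on imaginary root vectors then reduces to a system of two linear equations, see \eqref{eq:two} (Section~\ref{se:all}).
\item The same commutation rule, read backwards, gives the inverse map (Section~\ref{ss:main}).
\end{itemize}
Lusztig type isomorphisms enter only in the last two subsections, because the map of \cite{HSTY} is expressed through them. We prove their existence there by hand.

Several ideas are borrowed. Generating a loop presentation from its lowest modes goes back to Levendorskii \cite{Le}; see \cite{Da,FT} for quantum affine algebras and \cite{LYZ,HLL} for superalgebras of type $A$. Checking the Serre relations for a bracket expression of $E_0$ is the method of Jing \cite{Ji} and of \cite[Section~6]{HSTY}, and we use the expression found in the latter. The identities of Section~\ref{se:br} are of a standard kind, and several occur in \cite{Ya} and \cite[Lemma~6.4]{HSTY}. The recursion in Lemma~\ref{le:rec} is that of \cite{Be} and \cite[Lemma~5.5]{HSTY}. What we add is the direct verification in Section~\ref{se:one}, notably Proposition~\ref{pr:hh}, the short form of the induction, and the computer-free proof of Proposition~\ref{pr:T}.

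We use the following notation. Fix $x\in\C\setminus\{0,-1\}$ and $\hbar\in\C$, and put $q^u=\exp(u\hbar)$. As in \cite{HSTY}, assume that
\begin{equation}\label{eq:gen}
q^{nu}\ne1\qquad\text{for all integers $n\ge1$ and all }u\in\{1,x,x+1\}.
\end{equation}
Let $\kappa=q-q^{-1}$ and $[u]=(q^u-q^{-u})/\kappa$. For $n,u$ as in \eqref{eq:gen}, the numbers $[nu]$ and $q^u+q^{-u}$ are nonzero. Let $I=\{0,1,2,3\}$ and $J=\{1,2,3\}$.

\section{Two presentations of quantum $D^{(1)}(2,1;x)$}

\subsection{Bilinear forms and brackets}

Define $c_{lm}=c_{ml}$ by $c_{01}=c_{23}=x$, $c_{02}=c_{13}=-x-1$, $c_{03}=c_{12}=1$. Let $\Z\Pi$ be the lattice with basis $\al_l$ ($l\in I$). For $d\in\{0,\dots,4\}$ it carries a parity $p$ and a symmetric form $a_{lm}=(\al_l,\al_m)$, as follows.
\begin{itemize}
\item If $d=4$, all $\al_l$ are odd, $a_{ll}=0$, and $a_{lm}=-c_{lm}$ for $l\ne m$. Put $c_l=c_{0l}$ for $l\in J$, and $\delta=\sum_l\al_l$.
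\item If $d\in I$, only $\al_d$ is odd. Put $c_l=c_{dl}$ for $l\neq d$. Then $a_{dl}=c_l$, $a_{ll}=-2c_l$, and all other entries vanish. Put $\delta=\al_d+\sum_l\al_l$.
\end{itemize}
In both cases $\delta$ is even and orthogonal to $\Z\Pi$, and the three numbers $c_l$ are $1,x,-x-1$ in some order. Put $b_l=[c_l]$, fix a square root of each of these values, and let $\rho=\prod_lb_l^{-1/2}$. Distinct nodes $l,m$ are \emph{adjacent} if $a_{lm}\ne0$. One computes
\begin{equation}\label{eq:det}
\det([a_{ij}])_{i,j\in J}=2[x][x+1]\ne0\qquad(d\neq0).
\end{equation}

Put $o_{lm}=(-1)^{p(\al_l)p(\al_m)}$, $o_l=o_{ll}$, and
\[
\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{-(\mu,\nu)},\qquad
\pr\mu\nu=(-1)^{p(\mu)p(\nu)}[(\mu,\nu)].
\]
Inside $(\,,)$, $\chi$ and $\langle\,,\rangle$, a homogeneous element of a $\Z\Pi$-graded algebra stands for its degree. We write $[X,Y]$ for the super-commutator and
\[
\qb XY=XY-\chi(X,Y)YX .
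\]

Let $X,Y,Z$ be odd elements of isotropic degrees, such that $-(X,Y)$, $-(Y,Z)$, $-(Z,X)$ are $1,x,-x-1$ in some order. We say that they form a \emph{triangle} if
\begin{multline*}
\pr XZ(XYZ-ZYX)+\pr YX(YZX-XZY)\\+\pr ZY(ZXY-YXZ)=0 .
\end{multline*}
This condition is invariant under permutations of $X,Y,Z$ and under reversal of products. Expanding and using $[u+v]=q^v[u]+q^{-u}[v]$, we see that it is equivalent to each of the equations
\begin{equation}\label{eq:tri}
\frac{\qb Y{\qb ZX}}{\pr ZX}=\frac{\qb Z{\qb YX}}{\pr YX},\qquad
\frac{\qb{\qb XZ}Y}{\pr ZX}=\frac{\qb{\qb XY}Z}{\pr YX}.
\end{equation}

\subsection{The algebras $U$ and $DU$}

Both algebras are $\Z\Pi$-graded. Among their generators are commuting elements $\sigma$ and $K_\nu$ ($\nu\in\frac12\Z\Pi$) of degree zero. These satisfy $\sigma^2=K_\nu K_{-\nu}=1$, $K_\nu K_{\nu'}=K_{\nu+\nu'}$ and
\[
\sigma X\sigma=(-1)^{p(\mu)}X,\qquad K_\nu XK_\nu^{-1}=q^{(\nu,\mu)}X\qquad(\deg X=\mu).
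\]
We abbreviate $K_l=K_{\al_l}$ for $l\in I$. The element $C=K_\delta$ is central.

\begin{defin}\label{de:U}
The algebra $U=U_d$ has the further generators $E_l,F_l$ ($l\in I$) of degrees $\pm\al_l$, with
\begin{equation}\label{eq:EF}
[E_l,F_m]=\delta_{lm}(K_l-K_l^{-1})/\kappa .
\end{equation}
The $E_l$, and likewise the $F_l$, satisfy the following Serre relations. If $d=4$, then
\begin{equation}\label{eq:S1}
E_l^2=0,\quad\text{and any three of the $E_l$ form a triangle.}
\end{equation}
If $d\ne4$, then for $l,m\ne d$
\begin{gather}
E_d^2=0,\qquad[E_l,E_m]=0,\qquad\qb{E_l}{\qb{E_l}{E_d}}=0,\label{eq:S2}\\
\text{the three elements $P_l=\qb{E_d}{E_l}$ form a triangle.}\label{eq:S3}
\end{gather}
\end{defin}

Except in Section~\ref{ss:T}, we assume from now on that $d\ne0$.

\begin{defin}\label{de:D}
The algebra $DU$ has the further generators $x^\pm_{i,m}$ of degree $\pm\al_i+m\delta$ and $h_{i,r}$ of degree $r\delta$, where $i\in J$, $m\in\Z$, $r\in\Z\setminus\{0\}$. Define $\phi^\pm_{i,n}$ by
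\[
\sum_{n\in\Z}\phi^\pm_{i,\pm n}u^n=\exp\Big(\pm\kappa\sum_{r>0}h_{i,\pm r}u^r\Big).
\]
The relations are
\begin{gather}
[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\big(C^{-n}K_i\phi^+_{i,m+n}-C^{-m}K_i^{-1}\phi^-_{i,m+n}\big)/\kappa,\tag{D1}\\
[h_{i,r},h_{j,s}]=\delta_{r,-s}\frac{[ra_{ij}]}r\,\frac{C^r-C^{-r}}\kappa,\tag{D2}\\
[h_{i,r},x^\pm_{j,m}]=\pm\frac{[ra_{ij}]}r\,C^{(r\mp|r|)/2}x^\pm_{j,m+r},\tag{D3}\\
\qb{x^\pm_{i,m}}{x^\pm_{j,n\pm1}}=
\begin{cases}-o_{ij}\qb{x^\pm_{j,n}}{x^\pm_{i,m\pm1}}&\text{if }a_{ij}\ne0,\\0&\text{if }a_{ij}=0,\end{cases}\tag{D4}\\
\qb{x^\pm_{j,m}}{\qb{x^\pm_{j,n}}{x^\pm_{d,s}}}+(m\leftrightarrow n)=0\qquad(d\ne4,\ j\ne d),\tag{D5}\\
x^\pm_{1,m},\ x^\pm_{2,n},\ x^\pm_{3,s}\ \text{ form a triangle}\qquad(d=4).\tag{D6}
\end{gather}
\end{defin}

\begin{remar}
These are the algebras $U'_d$ and $DU'_d$ of \cite[Definitions~4.2, 6.1]{HSTY}, where $\psi_{i,\pm n}=\phi^\pm_{i,\pm n}/\kappa$ for $n>0$. We correct two evident misprints. Relation (6.12) there is meant for $j\ne i$. In the second term of (6.13), each mode index has to stay with its node, as in (D6).
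\end{remar}

Each algebra has an automorphism $\Psi$ which fixes $\sigma$ and inverts all $K_\nu$. It is given by $E_l\mapsto o_lF_l$, $F_l\mapsto E_l$, and by $x^+_{i,m}\mapsto o_ix^-_{i,-m}$, $x^-_{i,m}\mapsto x^+_{i,-m}$, $h_{i,r}\mapsto-h_{i,-r}$, respectively. In $DU$ we write $E_i=x^+_{i,0}$ and $F_i=x^-_{i,0}$ for $i\in J$. These elements satisfy all relations of $U$ that do not involve the node $0$.

\section{Some identities for $q$-super-brackets}\label{se:br}

This section applies to both $U$ and $DU$. The \emph{mirror image} of a statement is obtained by passing to the opposite algebra, with $K_\nu^{-1}$ in place of $K_\nu$. This replaces $\qb XY$ by $\qb YX$ and preserves \eqref{eq:S1} and \eqref{eq:S2}.

\subsection{Raising and lowering operators}

Put $\Omega_\mu=(1-K_\mu^{-2})/\kappa$. Direct expansion gives
\begin{gather}
\qb X{YZ}=\qb XYZ+\chi(X,Y)Y\qb XZ,\label{eq:L}\\
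\qb{\qb XY}Z-\qb X{\qb YZ}=\chi(Y,Z)\qb XZY-\chi(X,Y)Y\qb XZ,\label{eq:J}\\
q^a\Omega_\mu Y-q^{-a}Y\Omega_\mu=[a]Y,\qquad\text{where }a=(\mu,Y).\label{eq:O}
\end{gather}
Also $\qb X{\qb XY}=\qb{\qb YX}X=0$ whenever $X$ is odd, $(X,X)=0$ and $X^2=0$. Define
\[
z_i=F_iK_i^{-1},\qquad e_iY=\qb{E_i}Y,\qquad f_iY=\qb Y{z_i}=[Y,F_i]K_i^{-1}.
\]
Since $\qb{E_i}{z_j}=\delta_{ij}\Omega_{\al_i}$, equations \eqref{eq:J} and \eqref{eq:O} yield our basic rule
\begin{equation}\label{eq:ef}
(f_je_i-e_if_j)Y=\delta_{ij}\pr{\al_i}Y\,Y .
\end{equation}

\begin{lemma}\label{le:op}
The operators $e_i$ ($i\in J$) satisfy the relations below, and so do the $f_i$. If $d=4$, then
\begin{equation}\label{eq:op1}
e_i^2=0,\qquad\sum_{\{i,j,k\}=J}\operatorname{sgn}(ijk)\,b_j\,e_ie_je_k=0 .
\end{equation}
If $J=\{d,j,k\}$, then $e_d^2=0$, $e_je_k=e_ke_j$, and, with $t=q^{c_j}+q^{-c_j}$,
\begin{equation}\label{eq:op2}
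e_j^2e_d-t\,e_je_de_j+e_de_j^2=0,\qquad(e_je_d)^2=(e_de_j)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The last relation follows on multiplying the preceding one by $e_d$ on either side. The others are Serre relations. Write $e_i=L_i-R_i$, where $L_iY=E_iY$. The $L_i$ satisfy these relations, and so do the $R_i$, by mirror invariance. Order the mixed terms using $R_iL_j=\chi(\al_i,\al_j)L_jR_i$. In the quadratic relations they visibly cancel. In \eqref{eq:op2} each has a coefficient proportional to $q^{c_j}+q^{-c_j}-t=0$. In \eqref{eq:op1} the coefficients of $L_jL_kR_i$ and $L_iR_jR_k$ are, up to sign,
\[
b_jq^{-c_i}+b_iq^{c_j}+b_k=0\qquad\text{and}\qquad b_j+b_iq^{c_k}+b_kq^{-c_i}=0 .
\]
The $z_i$ also satisfy the Serre relations, so the claim for the $f_i$ is the mirror image.
\end{proof}

\begin{lemma}\label{le:sq}
{\rm(1)} Let $X,Y,Z$ form a triangle, with $X^2=0$. Then $\qb YX$ and $\qb ZX$ commute. If also $Y^2=Z^2=0$, then $\qb Y{\qb ZX}^2=0$.

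{\rm(2)} The relations \eqref{eq:S2} imply $P_l^2=0$.
\end{lemma}

\begin{proof}
(1) Put $\beta=(X,Y)$, $\gamma=(X,Z)$, $Y'=\qb YX$, $Z'=\qb ZX$ and $W=\qb Y{Z'}/[\gamma]=\qb Z{Y'}/[\beta]$. As $\qb{Y'}X=\qb{Z'}X=0$, equation \eqref{eq:J} gives
\[
[\gamma]\qb WX=q^{-\gamma}Y'Z'-q^\gamma Z'Y',\qquad
[\beta]\qb WX=q^{-\beta}Z'Y'-q^\beta Y'Z'.
\]
Eliminating $\qb WX$ leaves $[\beta+\gamma](Y'Z'-Z'Y')=0$. Now let $Y^2=Z^2=0$. Applying $\qb Y\cdot$ to $Z'Y'=Y'Z'$ gives $WY'=q^{-\beta}Y'W$. Applying $\qb Z\cdot$ to this gives $-q^\beta W^2=q^{-\beta}W^2$.

(2) The cubic relation says $P_lE_l=q^{c_l}E_lP_l$. Applying $e_d$ gives $-q^{-c_l}P_l^2=q^{c_l}P_l^2$.
\end{proof}

\subsection{Norms and orthogonality}

For $X$ of degree $\mu$ put
\[
X^*=(-1)^{p(\mu)}q^{(\mu,\mu)/2}\Psi(X)K_\mu^{-1}.
\]
This is an algebra automorphism. It preserves brackets and maps $\Omega_\mu$ to $\Omega_{-\mu}$. Write $Y\perp X$ if $\qb Y{X^*}=0$, that is, if $[Y,\Psi X]=0$; this relation is symmetric. Say that $X$ has \emph{norm} $N\in\C$ if $\qb X{X^*}=N\Omega_\mu$.

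Since $E_l^*=q^{a_{ll}/2}z_l$, the relations \eqref{eq:EF} say that the $E_l$ are pairwise orthogonal, of norms $q^{a_{ll}/2}$. Hence $z_l$ has norm $q^{-a_{ll}/2}$. Moreover $Y\perp E_l$ means $f_lY=0$, and $Y\perp z_l$ means $e_lY=0$.

\begin{lemma}\label{le:norm}
Let $X$ have norm $N$, and let $X\perp Y$ and $X\perp Z$.

{\rm(1)} If $Y\perp Z$, then $\qb YX\perp\qb ZX$ and $\qb XY\perp\qb XZ$.

{\rm(2)} If $Y$ has norm $M$, then $\qb YX$ has norm $\pr XYMN$.
\end{lemma}

\begin{proof}
Let $\mu,\nu,\zeta$ be the degrees of $X,Y,Z$, and let $A=\qb YX$. By \eqref{eq:J},
\[
\qb A{X^*}=N[Y,\Omega_\mu]=-N\chi(\mu,\nu)\pr\mu\nu YK_\mu^{-2}.
\]
Substituting this in \eqref{eq:J} for $(A,Z^*,X^*)$, we get
\[
\qb A{\qb ZX^*}=\qb{\qb A{Z^*}}{X^*}+N\pr\mu\nu\chi(\mu,\nu-\zeta)\qb Y{Z^*}K_\mu^{-2}.
\]
If $Y\perp Z$, both terms vanish. The other claim in (1) is the mirror image. For (2) take $Z=Y$. Then $\qb A{Y^*}=M\pr\mu\nu X$ by \eqref{eq:J} and \eqref{eq:O}, and $\Omega_\mu+\Omega_\nu K_\mu^{-2}=\Omega_{\mu+\nu}$.
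\end{proof}

\section{Root vectors of loop degree one}\label{se:one}

We now work in $U$ and define elements $y_i$ of degree $\delta-\al_i$ for $i\in J$. If $d=4$ and $J=\{i,j,k\}$, put
\begin{equation}\label{eq:y1}
v_k=e_kE_0,\qquad y_i=-b_k^{-1}e_jv_k=-b_j^{-1}e_kv_j .
\end{equation}
The last equality is the triangle relation for $E_0,E_j,E_k$. If $J=\{d,j,k\}$, put
\begin{equation}\label{eq:y2}
v_k=e_kP_0=e_ke_dE_0,\qquad y_d=-\rho\,e_jv_k,\qquad y_j=\rho\,e_dv_k .
\end{equation}
Here $y_d$ is symmetric in $j,k$. In both cases let $h_i=e_iy_i$, an element of degree $\delta$.

\begin{proposition}\label{pr:one}
The following statements hold for $i,j\in J$.
\begin{enumerate}
\item[\rm(1)] $e_jy_i=0$ if $i\ne j$.
\item[\rm(2)] $f_jy_i=-o_{ij}f_iy_j$, and both sides vanish unless $i,j$ are adjacent.
\item[\rm(3)] The $y_i$ are pairwise orthogonal, of norms $q^{-a_{ii}/2}$.
\item[\rm(4)] $[h_i,E_j]=[a_{ij}]x_j$ for some $x_j\in U$ independent of $i$, and $[h_i,z_j]=-[a_{ij}]y_j$.
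\end{enumerate}
Moreover, with indices as in \eqref{eq:y1} and \eqref{eq:y2},
\begin{equation}\label{eq:E0}
E_0=-b_k^{-1}f_kf_jy_i\quad(d=4),\qquad E_0=-\rho f_df_kf_jy_d\quad(d\ne4).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $f_lY=0$. Then $f_le_lY=\pr{\al_l}YY$ by \eqref{eq:ef}, and applying $e_l$ multiplies the norm of $Y$ by $\pr{\al_l}Yq^{a_{ll}/2}$, by Lemma~\ref{le:norm}(2). We use this repeatedly, starting from $f_lE_0=0$ for $l\in J$. Note also that $[h_i,E_j]=-e_jh_i$.

\emph{Let $d=4$.} Part (1) follows from $e_j^2=0$. We have $f_iv_k=f_jv_k=0$, $f_kv_k=b_kE_0$ and $\pr{\al_j}{v_k}=b_k$. Hence $f_iy_i=0$ and $f_jy_i=-v_k=f_iy_j$, which proves (2) and \eqref{eq:E0}. The norm of $v_k$ is $b_k$, so that of $y_i$ is $1$. Lemma~\ref{le:norm}(1) with $X=v_k$ gives $y_i\perp y_j$.

Apply the cubic relation \eqref{eq:op1} to $v_j$. By (1) and $e_jv_j=0$ only two terms survive, and they give $b_ke_jh_k=b_ie_jh_i$. Together with $e_jh_j=0$, this is the first claim of (4).

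\emph{Let $J=\{d,j,k\}$.} Since $e_jE_0=e_kE_0=0$, the relations \eqref{eq:op2} give $e_jv_j=e_j^2e_dE_0=0$ and $(e_ke_d)^2E_0=0$. Thus $e_jy_d=e_ky_j=0$, and clearly $e_dy_j=0$. This proves (1). Next,
\[
f_dP_0=b_0E_0,\quad f_kv_k=b_kP_0,\quad f_jv_k=f_dv_k=0,\quad\pr{\al_j}{v_k}=\pr{\al_d}{v_k}=b_j .
\]
Hence $f_jy_d=-\rho b_jv_k=-f_dy_j$, $f_dy_d=f_jy_j=0$, and $f_ky_j=\rho b_ke_dP_0=0$. This proves (2) and \eqref{eq:E0}. Because $e_dP_0=e_dy_j=0$, equation \eqref{eq:J} gives
\begin{equation}\label{eq:PPP}
y_j=\rho\qb{P_k}{P_0},\qquad e_dh_j=\rho\qb{P_j}{\qb{P_k}{P_0}}.
\end{equation}

The norm of $v_k$ is $b_0b_kq^{c_j}$, so $y_d$ and $y_j$ have norms $1$ and $q^{c_j}$. Lemma~\ref{le:norm}(1) with $X=v_k$ gives $y_d\perp y_j$. With $X=E_d$ it shows that the $P_l$ are pairwise orthogonal, and then with $X=P_0$ that $y_j\perp y_k$. This proves (3).

The first claim of (4) consists of the equations
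\[
e_dh_d=0,\qquad b_ke_dh_j=b_je_dh_k,\qquad e_jh_k=0,\qquad e_jh_j=-t\,e_jh_d .
\]
The first is clear. The second is \eqref{eq:S3}, by \eqref{eq:PPP}. The third follows from (1). The fourth is the cubic relation \eqref{eq:op2} applied to $v_k$.

\emph{In both cases,} (1) and \eqref{eq:ef} give
\begin{equation}\label{eq:efy}
e_if_iy_j=\pr{\al_i}{\al_j}y_j\qquad(i\ne j).
\end{equation}
For $i\ne j$ we obtain $[h_i,z_j]=f_je_iy_i=-o_{ij}e_if_iy_j=-[a_{ij}]y_j$. For $i=j$ the same formula follows from \eqref{eq:ef} and $f_iy_i=0$.
\end{proof}

By \eqref{eq:det} we can write $h_i=\sum_{j\in J}[a_{ij}]H_j$. Then (4) becomes
\begin{equation}\label{eq:H}
[H_i,E_j]=\delta_{ij}x_j,\qquad[H_i,z_j]=-\delta_{ij}y_j .
\end{equation}

\begin{proposition}\label{pr:hh}
The elements $h_1,h_2,h_3$ commute.
\end{proposition}

\begin{proof}
Put $\eta_k=[H_i,H_j]$ for cyclic $(i,j,k)$. On elements with degree in $\Z\delta$ let $\theta_j=-e_jf_j=-f_je_j$. By \eqref{eq:H}, $\theta_jH_j=h_j$, and $\ad H_i$ commutes with $e_j$ and $f_j$ for $i\ne j$. Thus $e_j\eta_j=f_j\eta_j=0$ and $\theta_j[H_i,H_j]=[H_i,h_j]$ for $i\neq j$. In other words,
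\begin{equation}\label{eq:theta}
\theta_j\eta_k=[a_{jj}]\eta_k-[a_{jk}]\eta_j\qquad(j,k\in J).
\end{equation}

\emph{Let $d\neq4$,} with $(d,j,k)$ cyclic. By \eqref{eq:PPP} and Lemma~\ref{le:sq}, $y_j$ and $y_k$ commute. Hence $E_j,y_j$ commute with $E_k,y_k$, and
\[
0=[h_j,h_k]=[a_{jj}][a_{kk}]\eta_d-[a_{jj}]b_k\eta_k-[a_{kk}]b_j\eta_j .
\]
Applying $\theta_d$ gives $([a_{jj}]b_k^2+[a_{kk}]b_j^2)\eta_d=0$. The coefficient is minus the determinant \eqref{eq:det}, so $\eta_d=0$. Applying $\theta_j$ and $\theta_k$ to $\eta_d$ gives $\eta_j=\eta_k=0$.

\emph{Let $d=4$,} with $(i,j,k)$ cyclic. Lemma~\ref{le:sq} gives $y_i^2=0$, so $[h_i,y_i]=\qb{\qb{E_i}{y_i}}{y_i}=0$. As $h_i$ is a combination of $H_j$ and $H_k$, this says that $f_i$ kills $[h_i,H_i]=[a_{ik}]\eta_j-[a_{ij}]\eta_k$. So we may put
\[
w_i=f_i\eta_j/[a_{ij}]=f_i\eta_k/[a_{ik}].
\]
Then $e_jw_i=e_kw_i=0$, and $e_iw_i=\eta_i$ by \eqref{eq:theta}. The relation \eqref{eq:op1} applied to $w_k$ therefore reads $b_je_ie_j\eta_k=b_ie_je_i\eta_k$. We apply $f_jf_i$ to it. By \eqref{eq:ef}, \eqref{eq:theta} and $e_jw_i=0$,
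\[
f_jf_ie_ie_j\eta_k=b_kf_je_j\eta_k=-b_ib_k\eta_j,\qquad
f_jf_ie_je_i\eta_k=\theta_j\theta_i\eta_k=b_jb_k\eta_j .
\]
Hence $2b_1b_2b_3\,\eta_j=0$.
\end{proof}

\section{Root vectors of arbitrary loop degree}\label{se:all}

Here we construct elements of $U$ satisfying (D1)--(D6). The elements $x^+_{j,-n}$, $x^-_{j,n}$ and $y_{j,n}$ are always understood to determine each other by the rule
\begin{equation}\label{eq:xy}
y_{j,n}=x^-_{j,n}K_j^{-1}C^n=q^{-a_{jj}/2}(x^+_{j,-n})^*,
\end{equation}
which also defines $y_{j,n}$ in $DU$. We put
\[
\psi_j(m,n)=\qb{x^+_{j,m}}{y_{j,n}}=[x^+_{j,m},x^-_{j,n}]K_j^{-1}C^n .
\]
We start with $y_{j,0}=z_j$ and $y_{j,1}=y_j$, so that $x^+_{j,0}=E_j$. Under the inverse of $*$, Proposition~\ref{pr:one}(2),(3) become
\begin{equation}\label{eq:seed}
\qb{x^+_{i,-1}}{E_j}=-o_{ij}\qb{x^+_{j,-1}}{E_i},\qquad
\qb{x^+_{i,-1}}{y_j}=\delta_{ij}\Omega_{\al_i-\delta},
\end{equation}
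where both sides of the first equation vanish unless $i,j$ are adjacent.

The next lemma holds for any elements of the indicated degrees.

\begin{lemma}\label{le:rec}
Let $a=a_{ij}$. Assume that $i\ne j$, that $\qb{x^+_{i,m}}{x^+_{j,s+1}}=-o_{ij}\qb{x^+_{j,s}}{x^+_{i,m+1}}$, and that $\qb{x^+_{j,s}}{y_{i,n}}=\qb{x^+_{j,s+1}}{y_{i,n}}=0$. Then
\begin{equation}\label{eq:r1}
[\psi_i(m+1,n),x^+_{j,s}]=q^a\psi_i(m,n)x^+_{j,s+1}-q^{-a}x^+_{j,s+1}\psi_i(m,n).
\end{equation}
If $i=j$, $s=m$ and $\qb{x^+_{i,m}}{x^+_{i,m+1}}=0$, then \eqref{eq:r1} holds with its right side multiplied by $o_i$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:J} to $(x^+_{i,m},x^+_{j,s+1},y_{i,n})$ and, if $i\ne j$, also to $(x^+_{j,s},x^+_{i,m+1},y_{i,n})$.
\end{proof}

The mirror image of the lemma, with $x^+$ and $y$ exchanged, has the conclusion
\begin{equation}\label{eq:r2}
[\psi_i(m,n+1),y_{j,s}]=q^{-a}\psi_i(m,n)y_{j,s+1}-q^ay_{j,s+1}\psi_i(m,n).
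\end{equation}

\begin{proposition}\label{pr:all}
There is a graded homomorphism $\cF:DU\to U$ which commutes with $\Psi$, fixes $\sigma,K_\nu,E_i$, and maps $y_{i,1}$ to $y_i$ for $i\in J$. It maps $x^+_{i,1}$ to $x_i$.
\end{proposition}

\begin{proof}
The construction will be $\Psi$-equivariant, so of two relations exchanged by $\Psi$ we check only one.

\emph{Step 1. Definition of the $x^\pm_{j,m}$.} By \eqref{eq:seed}, Lemma~\ref{le:rec} applies with $m=s=-1$, $n=1$. Together with \eqref{eq:O} it gives $[h_i,x^+_{j,-1}]=[a_{ij}]E_j$; the factor $o_i$ does not matter, as $a_{ii}=0$ for odd $\al_i$. Put $h_{i,-1}=-\Psi h_i$. Applying $\Psi$ to this formula and to Proposition~\ref{pr:one}(4), we get
\[
[h_{i,-1},y_j]=-[a_{ij}]Cz_j,\qquad[h_{i,-1},E_j]=[a_{ij}]C^{-1}x^+_{j,-1}.
\]
Therefore
\[
[h_{i,-1},h_j]=[a_{ij}](C^{-1}\Omega_{\al_j-\delta}-C\Omega_{\al_j})=[a_{ij}](C^{-1}-C)/\kappa
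\]
is central. With Proposition~\ref{pr:hh}, this shows that the six derivations $\partial_i=\ad H_i$ and $\partial_i'=-\ad\Psi(H_i)$ commute. Moreover $\partial_i,\partial_i'$ kill $E_j$ for $i\ne j$, and $C\partial_j\partial_j'E_j=E_j$.

For $m\ge0$ define $x^+_{j,m}=\partial_j^mE_j$ and $x^+_{j,-m}=(C\partial_j')^mE_j$. This agrees with the earlier definitions, and for all $m\in\Z$
\begin{equation}\label{eq:shift}
\begin{aligned}
\partial_ix^+_{j,m}&=\delta_{ij}x^+_{j,m+1},&\partial'_ix^+_{j,m}&=\delta_{ij}C^{-1}x^+_{j,m-1},\\
\partial_iy_{j,m}&=-\delta_{ij}y_{j,m+1},\quad&\partial'_iy_{j,m}&=-\delta_{ij}Cy_{j,m-1}.
\end{aligned}
\end{equation}
Thus, if a node occurs exactly once in each term of a relation, its modes can be shifted freely. So (D1) and (D4) for $i\ne j$, and (D6), follow from \eqref{eq:EF}, \eqref{eq:seed} and \eqref{eq:S1}. In particular \eqref{eq:r1} and \eqref{eq:r2} hold whenever $i\ne j$.

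\emph{Step 2. Relation {\rm(D1)} for $m+n=0$.} Let $g_n=\psi_j(-n,n)$. We claim that $g_n=\Omega_{\al_j-n\delta}$. This is known for $n=0,1$. If it holds for $n$, then
\[
0=\partial_j\partial_j'g_n=(C+C^{-1})g_n-C^{-1}g_{n+1}-Cg_{n-1}.
\]
The elements $\Omega_{\al_j-n\delta}$ satisfy the same recursion. The claim follows by induction in both directions.

\emph{Step 3. Relation {\rm(D1)} in general, and {\rm(D3)} for $i\ne j$.} Define $h_{i,r}$ for $r>0$ by
\[
\exp\Big(\kappa\sum_{r>0}h_{i,r}u^r\Big)=\phi_i(u):=1+\kappa\sum_{n>0}\psi_i(0,n)u^n,
\]
and put $h_{i,-r}=-\Psi h_{i,r}$. Then $h_{i,1}=h_i$. Let $(A_N)$ be the assertion that, for all $i$ and $1\le m+n\le N$, the element $\psi_i(m,n)$ depends only on $m+n$. By \eqref{eq:shift},
\begin{equation}\label{eq:dpsi}
\partial_j\psi_i(m,n)=\delta_{ij}\big(\psi_i(m+1,n)-\psi_i(m,n+1)\big).
\end{equation}
Hence Step 2 gives $(A_1)$, and then Proposition~\ref{pr:hh} gives $(A_2)$.

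Assume $(A_N)$ with $N\ge2$. Let $i\ne j$ and $a=a_{ij}$. Let $S$ be the shift $(X_s)\mapsto(X_{s+1})$ on sequences, and let $X=(x^+_{j,s})_{s\in\Z}$. Modulo $u^{N+1}$, equations \eqref{eq:r1} and \eqref{eq:O} say that
\[
\phi_i(u)\cdot(1-q^auS)X=(1-q^{-a}uS)X\cdot\phi_i(u).
\]
So conjugation by $\phi_i(u)$, which commutes with $S$, acts on $X$ as $(1-q^{-a}uS)/(1-q^auS)$. Take logarithms, and treat \eqref{eq:r2} in the same way. For $1\le r\le N$ we obtain
\begin{equation}\label{eq:hx}
[h_{i,r},x^+_{j,s}]=\frac{[ra]}rx^+_{j,s+r},\qquad[h_{i,r},y_{j,s}]=-\frac{[ra]}ry_{j,s+r}.
\end{equation}

Put $\Delta_i=\partial_i\psi_i(0,N)$. By $(A_N)$ and \eqref{eq:dpsi}, the elements $\psi_i(m,N+1-m)$ form an arithmetic progression with difference $\Delta_i$. Also $\partial_lh_{i,N}=\delta_{li}\Delta_i$, because $h_{i,N}-\psi_i(0,N)$ is a polynomial in the $\psi_i(0,n)$ with $n<N$, which every $\partial_l$ kills. Now take $i,j$ adjacent, and compute the commutator of $h_{i,N}$ with $h_j=\psi_j(0,1)$ in two ways:
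\[
-[a]\Delta_i=[h_{i,N},h_j]=\frac{[Na]}N\big(\psi_j(N,1)-\psi_j(0,N+1)\big)=[Na]\Delta_j .
\]
We may exchange $i$ and $j$, so
\begin{equation}\label{eq:two}
[Na]\Delta_i+[a]\Delta_j=0,\qquad[a]\Delta_i+[Na]\Delta_j=0 .
\end{equation}
The determinant is $[(N+1)a][(N-1)a]\ne0$. Every node of $J$ has a neighbour in $J$, so all $\Delta_i$ vanish and $(A_{N+1})$ holds. This proves (D1), and \eqref{eq:hx} proves (D3) for $i\ne j$.

\emph{Step 4. Relations with a repeated node.} Fix $j$ and a neighbour $i\in J$. Let $R(m,n)=\qb{x^+_{j,m}}{x^+_{j,n+1}}$, and consider the linear map
\[
\C[v^{\pm1},w^{\pm1}]\to U,\qquad v^mw^n\mapsto R(m,n).
\]
Applying $\ad h_{i,r}$ shows that its kernel is stable under multiplication by $v^r+w^r$ for $r\neq0$, hence by all symmetric Laurent polynomials. As $R(-1,-1)=0$ by \eqref{eq:seed}, we get $R(m,n)+R(n,m)=0$ for all $m,n$. For even $\al_j$ this is the missing case of (D4). For odd $\al_j$ repeat the argument with $x^+_{j,m}x^+_{j,n}$, starting from $E_j^2=0$.

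Since $R(m,m)=0$, Lemma~\ref{le:rec} and its mirror image now apply to equal nodes. For even $\al_j$, the derivation of \eqref{eq:hx} gives the missing case of (D3). For odd $\al_j$ we have $a_{jj}=0$, and induction on $m+n\geq0$ shows that $\psi_j(m,n)$ commutes with all $x^+_{j,s}$ and $y_{j,s}$, as required.

For $d\ne4$, relation (D5) with $m=n=0$ follows from \eqref{eq:S2} by shifting the mode of the node $d$. Since $h_{d,r}$ commutes with $x^+_{d,s}$, the argument with symmetric polynomials gives (D5) in general.

\emph{Step 5. Relation {\rm(D2)}.} By (D1),
$\kappa\psi_j(m,n)=\phi^+_{j,m+n}-C^{n-m}K_j^{-2}\phi^-_{j,m+n}$.
Applying (D3) to the bracket $\psi_j(0,n)$, we find for $r>0$
\[
[h_{i,r},\phi_j(u)]=0,\qquad[h_{i,-r},\phi_j(u)]=\frac{[ra_{ij}]}r(C^{-r}-C^r)u^r\phi_j(u).
\]
Passing to $\log\phi_j(u)$ gives (D2).
\end{proof}

\section{The second realization}

\subsection{Main theorem}\label{ss:main}

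\begin{theorem}\label{th:main}
Let $d\in\{1,2,3,4\}$ and assume \eqref{eq:gen}. Then $\cF:DU\to U$ is an isomorphism of $\Z\Pi$-graded $\C$-algebras. Its inverse maps $E_0$ to the right side of \eqref{eq:E0}, read in $DU$ with $y_i=y_{i,1}$.
\end{theorem}

\begin{proof}
We work in $DU$, with $y_i=y_{i,1}$, $h_i=h_{i,1}$ and $x_i=x^+_{i,1}$. Statements (1)--(4) of Proposition~\ref{pr:one} are instances of the defining relations, so \eqref{eq:efy} holds too. Define $E_0$ by \eqref{eq:E0}, and let $F_0=o_0\Psi E_0$. We check \eqref{eq:y1} or \eqref{eq:y2}, and the relations of $U$ that involve $E_0$. Those for $F_0$ then follow by applying $\Psi$. For \eqref{eq:EF} we must show that $f_lE_0=0$ for $l\in J$ and that $E_0$ has norm $q^{a_{00}/2}$.

\emph{Let $d=4$.} Put $v_k=-f_jy_i=-f_iy_j$. By (D6), $y_i,z_j,z_k$ form a triangle, so $E_0=b_k^{-1}f_kv_k$ is independent of $k$. Hence $f_kE_0=0$ for all $k\in J$. The mirror image of Lemma~\ref{le:sq}(1) gives $E_0^2=0$. Since $e_kv_k=0$, equations \eqref{eq:ef} and \eqref{eq:efy} give $e_kE_0=v_k$ and $e_jv_k=-b_ky_i$. This is \eqref{eq:y1}, which includes the triangle relation for $E_0,E_j,E_k$. By Lemma~\ref{le:norm}(2), $v_k$ has norm $b_k$ and $E_0$ has norm $1$.

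\emph{Let $J=\{d,j,k\}$.} Put $Y=f_kf_jy_d=-f_kf_dy_j=-f_jf_dy_k$, so that $E_0=-\rho f_dY$. Then $f_dE_0=0$, and
\[
f_jE_0=\rho(f_jf_d)^2y_k=\rho(f_df_j)^2y_k=0,\qquad
e_jE_0=-\rho b_jf_df_ky_d=\rho b_jf_d^2y_k=0 .
\]
The same holds for $k$. Next, $e_dY=-b_jf_ky_j=0$, so $P_0=e_dE_0=-\rho b_0Y$ by \eqref{eq:ef}. Hence
\[
e_kP_0=-\rho b_0b_kf_jy_d=\rho b_0b_kf_dy_j .
\]
Applying $e_j$ and $e_d$ yields \eqref{eq:y2}. Then \eqref{eq:PPP} follows as before, and $b_ke_dh_j=b_je_dh_k$ becomes \eqref{eq:S3}. Three applications of Lemma~\ref{le:norm}(2) show that $E_0$ has norm $\rho^2b_0b_jb_kq^{c_j+c_k}=q^{a_{00}/2}$.

The cubic relation remains. If $f_j^2X=0$, the mirror image of \eqref{eq:L} gives
\[
f_j^2(X^2)=\chi(-\al_j,X)(1+q^{2c_j})(f_jX)^2 .
\]
We have $y_d^2=0$ by (D4), and $f_j^2y_d=f_k^2y_d=0$ by (D5). Using the formula for $j$ and then for $k$, we get $Y^2=0$. Thus $0=f_d(P_0^2)=b_0\qb{P_0}{E_0}$, which is the cubic relation in \eqref{eq:S2} for $l=0$.

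In both cases we obtain a homomorphism $\mathcal G:U\to DU$ commuting with $\Psi$. By \eqref{eq:E0}, $\cF\mathcal G$ fixes the generators of $U$. By \eqref{eq:y1} and \eqref{eq:y2}, $\mathcal G\cF$ fixes $\sigma,K_\nu,E_i,y_{i,1}$ and their images under $\Psi$. These elements generate $DU$: they give $h_{i,\pm1}$ by (D1), then all $x^\pm_{i,m}$ by (D3), and then all $h_{i,r}$ by (D1). Hence $\mathcal G=\cF^{-1}$.
\end{proof}

From now on we identify $DU$ with $U$ by $\cF$. It remains to express this identification in the form used in \cite{HSTY}.

\subsection{Lusztig type isomorphisms}\label{ss:T}

When $\pr XY$ is one of the $b_l$, put $X\circ Y=\pr XY^{-1/2}q^{(X,Y)/2}\qb XY$. For adjacent $i,l$, rule \eqref{eq:ef} gives
\begin{equation}\label{eq:cancel}
(E_i\circ E_l)\circ E_i^*=E_l,\qquad E_i\circ(E_l\circ E_i)^*=E_l^* .
\end{equation}
The triangle relation reads $Y\circ(Z\circ X)=Z\circ(Y\circ X)$. The \emph{mutation at $i$} of a tuple $(X_l)_{l\in I}$ replaces $X_i$ by $X_i^*$, replaces each other $X_l$ with $(X_i,X_l)\ne0$ by $X_i\circ X_l$, and keeps the remaining entries.

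\begin{proposition}\label{pr:T}
Let $d\in\{0,\dots,4\}$ and $i\in I$. Let $d'$ be the image of $d$ under the transposition $(i\,4)$, and let $(X_l)$ be the mutation of $(E_l)$ at $i$ in $U_d$. There is an isomorphism $T_i^-:U_{d'}\to U_d$, commuting with $\Psi$, such that $\sigma\mapsto\sigma$, $E_l\mapsto X_l$ and $K_{\al_l/2}\mapsto K_{(\deg X_l)/2}$.
\end{proposition}

\begin{proof}
First we note that, given \eqref{eq:S2}, relation \eqref{eq:S3} is equivalent to its mirror image. Indeed, the triangle expression for the $P_l$ expands to $\Sigma$ plus the reverse of $\Sigma$, where $D=E_d$ and
\begin{align*}
\Sigma=\sum_{(l,m,n)\text{ cyclic}}\Big(&b_m(DE_lDE_mDE_n-DE_nDE_mDE_l)\\
&+[c_n-c_m]\,DE_lDE_mE_nD\Big).
\end{align*}

The degrees of the $X_l$ have the form and parities prescribed for $d'$. The Serre relations give $e_iX_l=0$, that is $X_l\perp X_i$, for $l\neq i$. The rest of \eqref{eq:EF} follows from Lemma~\ref{le:norm}. We check the Serre relations for the $X_l$.

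\emph{Let $d=i$.} The squares vanish by Lemma~\ref{le:sq}(2) and $F_d^2=0$. The triangle without $X_d$ is \eqref{eq:S3}. The other triangles hold because $X_l\circ(X_m\circ X_d)=(E_d\circ E_l)\circ E_m$ is symmetric in $l,m$.

\emph{Let $d=4$.} Clearly $X_i^2=0$. The $X_l$ with $l\ne i$ commute by the mirror image of Lemma~\ref{le:sq}(1). Since $X_l\circ X_i=E_l$, the cubic relations follow from $E_l^2=0$, and the mirror image of \eqref{eq:S3} is a triangle relation in \eqref{eq:S1}.

\emph{Let $\al_i$ be even.} No argument so far depends on the order of the three numbers $c_l$. So we may rename the nodes and assume $J=\{d,j,k\}$ and $i=j$. Then $X_d$ is proportional to $e_jE_d$, and $X_d^2=0$ by the mirror image of Lemma~\ref{le:sq}(2). The other relations in \eqref{eq:S2} are clear or follow from $f_j^2e_jE_d=0$ and $e_l^2e_jE_d=e_je_l^2E_d=0$ for $l=0,k$.

The three elements $X_d\circ X_l$ are proportional to $v_j$, $E_d$ and $e_jP_k$. By \eqref{eq:J}, the element $\rho\qb{P_k}{v_j}+h_d$ is a combination of $y_kE_k$ and $E_ky_k$, so $e_j$ kills it. As $e_jv_j=0$, another use of \eqref{eq:J} gives
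\begin{equation}\label{eq:xj}
\rho\qb{e_jP_k}{v_j}=-e_jh_d=b_jx_j .
\end{equation}
Moreover $\rho\qb{e_jP_k}{e_dv_j}=\qb{e_jP_k}{y_k}=e_je_dh_k=-b_ke_jx_d$. By \eqref{eq:tri}, the required triangle relation is therefore $e_dx_j=-e_jx_d$, an instance of (D4).

Thus $T_i^-$ is a homomorphism. By mirror invariance there is an anti-automorphism $\vartheta$ fixing $\sigma$ and $E_l$, with $F_l\mapsto o_lF_l$ and $K_\nu\mapsto K_\nu^{-1}$. It satisfies $\vartheta\Psi\vartheta=\Psi^{-1}$. Conjugating $T_i^-:U_d\to U_{d'}$ by $\vartheta$, we get a homomorphism $T_i$ commuting with $\Psi$. It satisfies $T_i(E_i)^*=E_i$, sends $E_l$ to $E_l\circ E_i$ for $l$ adjacent to $i$, and sends the other $E_l$ to $E_l$. By \eqref{eq:cancel}, $T_i^-T_i=\mathrm{id}$. Conjugation by $\vartheta$ gives $T_iT_i^-=\mathrm{id}$.
\end{proof}

\subsection{Description by translations}

The maps $T_i$ are given by the same formulas as in \cite[Section~4.2]{HSTY}. Let $\tau_i$ be the isomorphism that renames the nodes by the double transposition exchanging $0$ and $i$. The translations $\cT_i=\cT(\tilde\omega^\vee_{i,d})$ of \cite{HSTY} are, by definition, the following automorphisms of $U$:
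\begin{gather*}
\cT_i=\tau_iT_iT_kT_jT_i\qquad(d=4,\ J=\{i,j,k\}),\\
\cT_j=\tau_jT_jT_kT_dT_j,\qquad\cT_d=T_0T_dT_jT_kT_jT_d\qquad(J=\{d,j,k\}).
\end{gather*}

\begin{theorem}\label{th:comp}
For all $i\in J$ and $m\in\Z$,
\[
\cF(x^+_{i,m})=o_i^m\,\cT_i^{-m}(E_i),\qquad\cF(x^-_{i,m})=o_i^m\,\cT_i^m(F_i).
\]
The isomorphism $\cF$ is the map $\cF_d$ of \cite[Proposition~6.2, Theorem~6.6]{HSTY}.
\end{theorem}

\begin{proof}
By inspection of (D1)--(D6), $DU$ has an automorphism $t_i$ with
\[
t_i(x^\pm_{i,m})=o_ix^\pm_{i,m\mp1},\qquad t_i(K_{\al_i/2})=K_{(\al_i-\delta)/2},
\]
which fixes $\sigma$, $K_{\delta/2}$, all $h_{j,r}$, and the generators of the other nodes of $J$. It commutes with $\Psi$, and $t_i(y_{i,n})=o_iy_{i,n+1}$. We show that $\cT_i^{-1}$ and $t_i^{-1}$ agree on the four elements $E_l$. Then they agree on the $F_l$ and $K_\nu$ as well, so $\cT_i=t_i$.

The tuple $(T^-_{i_1}\cdots T^-_{i_n}E_l)_{l\in I}$ arises from $(E_l)$ by mutating at $i_1,\dots,i_n$ in turn. By Proposition~\ref{pr:T}, the rules \eqref{eq:cancel} hold in each tuple obtained this way.

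\emph{Let $d=4$.} Put $A_l=E_i\circ E_l$ and $B=A_j\circ E_k=A_k\circ E_j$. Then
\begin{align*}
(E_0,E_i,E_j,E_k)&\xrightarrow{i}(A_0,E_i^*,A_j,A_k)\xrightarrow{j}(A_0,E_j,A_j^*,A_k)\\
&\xrightarrow{k}(A_0,B,A_j^*,A_k^*)\xrightarrow{i}(B\circ A_0,B^*,E_k,E_j).
\end{align*}
So $\cT_i^{-1}$ fixes $E_j,E_k$, and maps $E_0$ to $B^*=b_k^{-1}f_kf_jz_i$, which is $t_i^{-1}E_0$ by \eqref{eq:E0}. Using \eqref{eq:J} twice, with $[A_k,A_0]=0$ and $e_iy_k=0$, we get
\[
\cT_i^{-1}E_i=B\circ A_0=(b_ib_j)^{-1}e_ie_ke_jv_i=-b_j^{-1}e_ih_k=-x_i=t_i^{-1}E_i .
\]

\emph{Let $J=\{d,j,k\}$ and $i=j$.} Put $A=E_j\circ E_d$, $V=A\circ E_0$, $B=A\circ E_k$ and $G=B\circ E_d$. Then
\begin{align*}
(E_0,E_d,E_j,E_k)&\xrightarrow{j}(E_0,A,E_j^*,E_k)\xrightarrow{d}(V,A^*,E_d,B)\\
&\xrightarrow{k}(B\circ V,E_k,G,B^*)\xrightarrow{j}(B\circ V,E_k,G^*,E_d).
\end{align*}
So $\cT_j^{-1}$ fixes $E_d,E_k$. It maps $E_j$ to $B\circ V=\rho b_j^{-1}\qb{e_jP_k}{v_j}$, which is $x_j=t_j^{-1}E_j$ by \eqref{eq:xj}. It maps $E_0=\rho f_df_kf_dy_j$ to $G^*=\rho f_df_kf_dz_j=t_j^{-1}E_0$.

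\emph{Let $J=\{d,j,k\}$ and $i=d$.} Put $A_l=E_d\circ E_l$, $V=A_j\circ A_0$, $W=A_j\circ A_k$, $G=A_k\circ V$ and $B=A_j\circ E_k=A_k\circ E_j$. Then
\begin{align*}
(E_0,E_d,E_j,E_k)&\xrightarrow{d}(A_0,E_d^*,A_j,A_k)\xrightarrow{j}(V,E_j,A_j^*,W)\\
&\xrightarrow{k}(V,E_j,A_k,W^*)\xrightarrow{j}(G,B,A_k^*,A_j^*)\\
&\xrightarrow{d}(B\circ G,B^*,E_j,E_k)\xrightarrow{0}((B\circ G)^*,G,E_j,E_k).
\end{align*}
By \eqref{eq:PPP}, $G=b_k^{-1}e_dh_k=-x_d=t_d^{-1}E_d$. Since $x_d^*=y_{d,-1}$, we also have
\[
(B\circ G)^*=-\rho\qb{f_kf_jz_d}{y_{d,-1}}=t_d^{-1}E_0 .
\]

This proves $\cT_i=t_i$, and hence the two formulas. Finally, the imaginary root vectors of \cite{HSTY} are $\bar\psi_{i,n}=(-1)^n\qb{E_i}{\cT_i^nz_i}$ for $n>0$. So $\cF(\psi_{i,n})=\psi_i(0,n)=(-o_i)^n\bar\psi_{i,n}$. Taking logarithms and applying $\Psi$ gives the remaining values prescribed for $\cF_d$.
\end{proof}

\begin{thebibliography}{HSTY}

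\bibitem[Be]{Be} J.~Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem[Da]{Da} I.~Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. RIMS \textbf{48} (2012), 661--733.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[FT]{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330} (2019), 133--304.

\bibitem[HSTY]{HSTY} I.~Heckenberger, F.~Spill, A.~Torrielli and H.~Yamane, \emph{Drinfeld second realization of the quantum affine superalgebras of $D^{(1)}(2,1;x)$ via the Weyl groupoid}, RIMS K\^oky\^uroku Bessatsu \textbf{B8} (2008), 171--216. Numbering follows arXiv:0705.1071.

\bibitem[HLL]{HLL} P.-J.~Hu, J.-R.~Li and Y.-F.~Luo, \emph{Levendorskii-type finite presentations and coproducts of shifted quantum affine superalgebras}, arXiv:2610.05228.

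\bibitem[Ji]{Ji} N.~Jing, \emph{On Drinfeld realization of quantum affine algebras}, arXiv:q-alg/9610035.

\bibitem[Le]{Le} S.~Z.~Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[LYZ]{LYZ} H.~Lin, H.~Yamane and H.~Zhang, \emph{On generators and defining relations of quantum affine superalgebra $U_q(\widehat{\mathfrak{sl}}_{m|n})$}, J. Algebra Appl. \textbf{23} (2024).

\bibitem[LZ]{LZ} H.~Lin and H.~Zhang, \emph{Drinfeld super Yangian of the exceptional Lie superalgebra $D(2,1;\lambda)$}, arXiv:2504.21255.

\bibitem[Ya]{Ya} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS \textbf{35} (1999), 321--390.

\end{thebibliography}

\end{document}
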